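# MULTISOURCE BAYESIAN SEQUENTIAL CHANGE DETECTION FOR LÉVY SOURCES AND ARBITRARY PRIORS

Claude

*Autonomous unpublished manuscript*

Suppose that several monitored processes with stationary independent increments switch to a new law at a common hidden time. Dayanik, Poor and Sezer found the Bayes rule for detecting the switch when the sources are Wiener and compound Poisson processes, the prior is exponential and the delay penalty is linear. Here the problem is solved for every pair of Lévy laws, every prior distribution on the half-line, and linear or exponential delay penalties. Neither finite jump activity nor absolute continuity is assumed. The optimal boundary is the unique solution of an equation for the detection statistic reflected at that boundary. For the exponential prior, the equation becomes a concave scalar equation. It yields sharp bounds on the optimal threshold, a necessary and sufficient condition for smooth fit, and approximations that converge faster than exponentially.

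**1. Introduction.** Suppose that a number of sources are monitored continuously and that all of them switch to a new law at an unobservable disorder time $\Theta$. Before and after the switch, their increments are stationary and independent. Both laws are known, and so is the distribution $F$ of $\Theta$ on $[0,\infty)$. We look for a stopping time $\tau$ of the observations that minimizes the Bayes risk

$$R_\tau\triangleq\mathbb P\{\tau<\Theta\}+c\,\mathbb E\int_0^{(\tau-\Theta)^+}e^{\alpha u}\,du,\tag{1.1}$$

where $c>0$ and $\alpha\in\mathbb R$. The choice $\alpha=0$ is the usual linear delay penalty, and $\alpha>0$ is the exponential penalty studied by Poor [18] and Beibel [6]. The prior considered most often is

$$\mathbb P\{\Theta>t\}=(1-\pi)e^{-\lambda t},\qquad t\ge0,\quad \pi\in[0,1),\ \lambda>0.\tag{1.2}$$

In applications, wear and asset prices are commonly modeled by processes with infinitely many small jumps. A fault may produce events that never occur in normal operation, and equipment that ages does not fail at an exponential time. It is therefore useful to have a solution that restricts neither the jumps nor the prior.

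Under (1.2), the problem was solved for a Wiener process by Shiryaev [20, Chapter 4], and for Poisson and compound Poisson processes by Peskir and Shiryaev [17], Bayraktar, Dayanik and Karatzas [5] and Dayanik and Sezer [10]. Dayanik, Poor and Sezer [9] combined Wiener and compound Poisson sources. They proved that a threshold rule is optimal, and obtained the threshold and the value function as limits of successive approximations. Their method restarts the problem at each jump. Its error bound is $[\lambda_0/(\lambda+\lambda_0)]^n$, where $\lambda_0$ is the pre-disorder jump rate, so it needs $\lambda_0<\infty$.

For more general Lévy processes, the results that we know of are partial. Gapeev [12] noted that concavity forces a threshold rule. He found the threshold for exponential jumps, and for some increases of the Lévy measure when $c$ is large. Buonaguidi [8] treated pure-jump processes with completely monotone jumps by hyperexponential approximation. Zhitlukhin and Shiryaev [21] formulated the problem for general priors and studied the Wiener case on a finite interval. Krawiec and Palmowski [14] gave a free-boundary formulation for continuous priors and finite-activity jump-diffusions related by exponential tilting, and solved two examples under (1.2).

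We determine the optimal rule in all of these settings and beyond them. Either $\Theta$ can be observed exactly, or there is a likelihood ratio $L_{s,r}$ for the observations in $(s,r]$, which we weight by $e^{\alpha(r-s)}$. In the second case, the alarm should be raised when $\int_{[0,t]}L_{s,t}F(ds)$ first reaches a boundary $b(t)$, or earlier if a jump is seen that is impossible before the disorder. Our main result, Proposition 4.1, says that $b$ is the only solution, lower semicontinuous from the right, of

$$c\,\mathbb E_0\int_t^\infty\inf_{t\le s\le r}\Big[b(s)L_{s,r}+\int_{(s,r]}L_{u,r}F(du)\Big]dr=\mathbb P\{\Theta>t\},\qquad t\ge0.\tag{1.3}$$

Here $\mathbb E_0$ is the expectation when no change occurs. The same proposition gives the minimum Bayes risk. Under (1.2), we have $b(t)=\phi^*\,\mathbb P\{\Theta>t\}$, where $\phi^*$ is the unique root of

$$\gamma(\phi)\triangleq\mathbb E_0\Big[\inf_{0\le s\le\mathbf e}\Big(\phi\Lambda_s+\lambda\int_0^s\Lambda_u\,du\Big)\Big]=\frac\lambda c.\tag{1.4}$$

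In this formula, $\Lambda_s\triangleq e^{\lambda s}L_{0,s}$, and $\mathbf e$ is an independent exponential time with rate $\lambda$. The expectation need not have a closed form, but it involves no unknown function.

We use no integro-differential equation. Instead, we cut the prior into thin layers and let each layer raise its own alarm. This argument is modeled on the proof of Bank and El Karoui's representation theorem [2], and our verification step is the level-crossing principle of Bank and Föllmer [3]. The link between optimal stopping and reflection is classical; see Karatzas and Shreve [13]. Boundary equations of a related kind occur in irreversible investment (Ferrari [11]) and in the singular control of Lévy processes (Noba and Yamazaki [16]). We have not found (1.3) or (1.4) in the detection literature.

Section 2 describes the model and the equivalent optimal stopping problem. Section 3 introduces the reflection operator, and Section 4 solves the stopping problem. Section 5 treats the exponential prior, and Section 6 shows that the model covers all multidimensional Lévy sources. Section 7 contains the approximation scheme and examples. Two routine proofs are given in the Appendix.

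**2. Problem description and model.** We observe a continuous real process $X$ and a point measure $p$ on $(0,\infty)\times E$, where $(E,\mathcal E)$ is a measurable space. Fix $\mu\in\mathbb R$ and $\sigma$-finite measures $\nu_0,\nu_1$ on $E$.

Under the law $\mathbb Q_s$ of a change at time $s$, the process $X_t-\mu(t-s)^+$ is a Wiener process. Moreover, $p$ is an independent Poisson random measure with intensity $dt\,\nu_0(dz)$ on $(0,s]$ and $dt\,\nu_1(dz)$ afterward. The law with no change is $\mathbb P_0$. Under $\mathbb P$, the time $\Theta$ has distribution $F$, and the observations have law $\mathbb Q_s$ given $\Theta=s$. The model of [9] has $\mu\neq0$ and finite measures $\nu_1\ll\nu_0$; our $\nu_i$ is written $\lambda_i\nu_i$ there.

An alarm time is a $[0,\infty]$-valued stopping time of the right-continuous filtration $\mathbb F$ generated by $(X,p)$. Put

$$U\triangleq\inf_\tau R_\tau,\qquad G(t)\triangleq\mathbb P\{\Theta>t\},\qquad G(\infty)\triangleq0.$$

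By the Lebesgue decomposition, there are a $\nu_0$-null set $E_*$ and a function $f\ge0$, vanishing on $E_*$, such that $\nu_1=f\nu_0$ outside $E_*$. Define

$$H\triangleq\int_E(\sqrt f-1)^2\,d\nu_0+\nu_1(E_*).\tag{2.1}$$

REMARK 2.1. If $H=\infty$, then some alarm time equals $\Theta$ a.s., and $U=0$.

PROOF. Let $E_n\uparrow E$ have finite $(\nu_0+\nu_1)$-measure, and let $H_n$ be (2.1) computed on $E_n$. The two Poisson laws on $(u,v]\times E_n$ have Hellinger affinity $e^{-(v-u)H_n/2}\to0$. Hence the two laws on $(u,v]\times E$ are singular. For rationals $0\le u<v$, choose an event $C_{u,v}$, determined by $p$ on $(u,v]\times E$, with probability zero under the first law and one under the second. The infimum of those $v$ for which some $C_{u,v}$ occurs is an alarm time, and it equals $s$ a.s. under $\mathbb Q_s$. □

*Model.* From now on, assume that $H<\infty$. Let $A\triangleq\{|f-1|\le1/2\}$ and $B\triangleq\{f>0\}\setminus A$. Then $\nu_0(A^c)$, $\nu_1(A^c)$ and $\int_A(f-1)^2d\nu_0$ are finite. Under $\mathbb P_0$, the process

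$$\begin{aligned}\ell_t\triangleq{}&\mu X_t+\int_{(0,t]\times A}\log f(z)\,[p(du,dz)-du\,\nu_0(dz)]+\int_{(0,t]\times B}\log f(z)\,p(du,dz)\\&+t\Big[\alpha-\frac{\mu^2}2-\int_A(f-1-\log f)\,d\nu_0-\nu_1(A^c)+\nu_0(A^c)\Big]\end{aligned}$$

is a Lévy process. Define

$$L_{s,t}\triangleq e^{\ell_t-\ell_s}\,\mathbf 1\{p((s,t]\times\{f=0\})=0\},\qquad s\le t.\tag{2.2}$$

Let $\zeta$ be the first time at which a mark falls in $E_*$, so that $\zeta=\infty$ a.s. under $\mathbb P_0$. As shown in Appendix A.1,

$$e^{\alpha(t-s)}\,\mathbb Q_s(C\cap\{\zeta>t\})=\mathbb E_0[L_{s,t}\mathbf 1_C],\qquad C\in\mathcal F_t,\ s\le t.\tag{2.3}$$

The variable $L_{s,t}$ depends only on the increments in $(s,t]$. It is pathwise locally bounded in $(s,t)$, and tends to one as $s$ and $t$ decrease to a common limit. Also,

$$L_{s,t}=L_{s,u}L_{u,t}\quad(s\le u\le t),\qquad\mathbb E_0L_{s,t}\le e^{\alpha(t-s)}.$$

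For $r\ge t$ and $x\in[0,\infty]$, with $\infty\cdot0=0$, put

$$\Psi^{t,x}_r\triangleq xL_{t,r}+\int_{(t,r]}L_{u,r}F(du),\qquad\Psi_r\triangleq\Psi^{0,F(\{0\})}_r.$$

These variables are nondecreasing in $x$. For finite $x$, they are right-continuous in $r$ and have the flow property

$$\Psi^{t,x}_r=\Psi_r^{s,y}\big|_{y=\Psi^{t,x}_s},\qquad t\le s\le r.\tag{2.4}$$

We now work under $\mathbb P_0$ with the completed filtration. For finite $x$ and stopping times $\tau\ge t$, let

$$J(t,x,\tau)\triangleq\mathbb E_0\Big[G(\tau)+c\int_t^\tau\Psi^{t,x}_r\,dr\Big],\qquad W(t,x)\triangleq\inf_{\tau\ge t}J(t,x,\tau).\tag{2.5}$$

LEMMA 2.1. *We have $U=W(0,F(\{0\}))$. If $\tau$ attains this infimum in (2.5), then $\tau\wedge\zeta$ has Bayes risk $U$.*

PROOF. Since $\mathbb Q_s\{\tau<s\}=\mathbb P_0\{\tau<s\}$, Fubini's theorem gives

$$R_\tau=\mathbb E_0G(\tau)+c\int F(ds)\int_s^\infty e^{\alpha(r-s)}\mathbb Q_s\{\tau>r\}\,dr.$$

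By (2.3), $R_\tau\ge J(0,F(\{0\}),\tau)$, with equality if $\tau\le\zeta$. Every stopping time of the completed filtration is $\mathbb P_0$-a.s. equal to an alarm time, and taking the minimum with $\zeta$ does not change $J$. □

The next lemma is proved in Appendix A.2. We set $W(\infty,\cdot)\triangleq0$.

LEMMA 2.2. (i) *We have $0\le W(t,x)\le G(t)$, and $W(t,\cdot)$ is concave and nondecreasing. If $t'\ge t$ and $(t',x')\to(t,x)$, then $W(t',x')\to W(t,x)$.*

(ii) *For every stopping time $\sigma\ge t$,*

$$\inf_{\tau\ge\sigma}J(t,x,\tau)=\mathbb E_0\Big[W(\sigma,\Psi^{t,x}_\sigma)+c\int_t^\sigma\Psi^{t,x}_r\,dr\Big].\tag{2.6}$$

Define $b(t)\triangleq\inf\{x\ge0:W(t,x)=G(t)\}$, with $\inf\emptyset=\infty$. By part (i),

$$W(t,x)=G(t)\iff x\ge b(t).\tag{2.7}$$

**3. Reflection operator.** Call a function $\beta:[0,\infty)\to[0,\infty]$ a *boundary* if $\beta(t)\le\liminf_{s\downarrow t}\beta(s)$ for every $t$. Such functions are Borel. The function $b$ is a boundary. Indeed, if $t_n\downarrow t$ and $b(t_n)\to x<\infty$, then $W(t,x)=\lim G(t_n)=G(t)$ by Lemma 2.2(i).

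For a boundary $\beta$, let

$$\tau^{t,x}_\beta\triangleq\inf\{r\ge t:\Psi^{t,x}_r\ge\beta(r)\}.$$

By right-continuity, $\Psi^{t,x}\ge\beta$ at this stopping time whenever it is finite. Next, define

$$Z^t_r\triangleq\inf_{t\le s\le r}\Psi^{s,\beta(s)}_r,\qquad(K\beta)(t)\triangleq\mathbb E_0\int_t^\infty Z^t_r\,dr,\qquad Q_\beta(t,x)\triangleq\mathbb E_0\int_t^\infty\big(\Psi^{t,x}_r\wedge Z^t_r\big)\,dr.$$

The infimum is universally measurable by the projection theorem. One may think of $\Psi^{t,x}\wedge Z^t$ as the statistic reflected downward at $\beta$. Note that $Q_\beta(t,\beta(t))=(K\beta)(t)$, and that (1.3) reads $cKb=G$.

LEMMA 3.1. *If a boundary $\beta$ satisfies $cK\beta=G$, then $\beta=b$.*

PROOF. Fix $t$ and a finite $x$. For every stopping time $\tau\ge t$,

$$\Psi^{t,x}_r\wedge Z^t_r\le\Psi^{t,x}_r\mathbf 1_{\{r<\tau\}}+Z^\tau_r\mathbf 1_{\{r\ge\tau\}}.\tag{3.1}$$

Equality holds for $\tau=\tau^{t,x}_\beta$. To see this, use (2.4). If $s<\tau$ and $s\le r$, then $\Psi^{t,x}_r\le\Psi^{s,\beta(s)}_r$. If $r\ge\tau$, then $\Psi^{t,x}_r\ge\Psi^{\tau,\beta(\tau)}_r\ge Z^\tau_r$.

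On $\{\tau<\infty\}$, the increments after $\tau$ are independent of $\mathcal F_\tau$ and have their original law. Therefore,

$$c\,\mathbb E_0\Big[\int_\tau^\infty Z^\tau_r\,dr\,\Big|\,\mathcal F_\tau\Big]=c(K\beta)(\tau)=G(\tau).$$

Integrating (3.1) gives $cQ_\beta(t,x)\le J(t,x,\tau)$, with equality for $\tau^{t,x}_\beta$. Thus $W=cQ_\beta$, and $\tau^{t,x}_\beta$ is optimal. If $\beta(t)<\infty$, then $W(t,\beta(t))=G(t)$. Hence $b\le\beta$.

Suppose that $b(t)<x<\beta(t)$ for some $t$ and $x$. Then $\tau\triangleq\tau^{t,x}_\beta>t$ a.s., and

$$G(t)=J(t,x,\tau)=J(t,b(t),\tau)+c(x-b(t))\,\mathbb E_0\int_t^\tau L_{t,r}\,dr>W(t,b(t))=G(t).$$

This contradiction proves the lemma. □

**4. Solution of the optimal stopping problem.** It remains to prove that $b$ does solve $cKb=G$. Throughout this section, $Z$ is constructed from $b$.

LEMMA 4.1. *The time $\tau^{t,x}_b$ is optimal in (2.5), and it is a.s. no larger than any other optimal time.*

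PROOF. Write $J(\tau)$ and $W$ for $J(t,x,\tau)$ and $W(t,x)$. The identity $J(\sigma\wedge\tau)+J(\sigma\vee\tau)=J(\sigma)+J(\tau)$ gives

$$J(\sigma\wedge\tau)-W\le[J(\sigma)-W]+[J(\tau)-W].$$

If $J(\tau_n)\le W+2^{-n}$ for every $n$, it follows that $J(\tau_n\wedge\dots\wedge\tau_m)\le W+2^{1-n}$. The cost inside the expectation in (2.5) is nonnegative and pathwise lower semicontinuous in $\tau\in[t,\infty]$. Two applications of Fatou's lemma show that $\liminf_n\tau_n$ is optimal.

Let $\sigma$ be any optimal time. The left side of (2.6) then equals $J(\sigma)$. Since $W(\cdot,\cdot)\le G$, this forces $W(\sigma,\Psi^{t,x}_\sigma)=G(\sigma)$ a.s. By (2.7), $\sigma\ge\tau^{t,x}_b$.

Now apply (2.6) at $\tau^{t,x}_b$. The left side is $W$, because an optimal time is among the competitors. The right side is $J(\tau^{t,x}_b)$, by (2.7). □

We next cut the prior into layers. Fix $(t,x)$ with $M\triangleq x+G(t)\in(0,\infty)$. For $0<m\le M$, define

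$$q(m)\triangleq\min\{s\ge t:G(s)\le m\},\qquad y(m)\triangleq m-G(q(m)).$$

The function $q$ is nonincreasing, $q(M)=t$ and $y(M)=x$. The image under $q$ of Lebesgue measure on $(0,m)$ has tail $m\wedge G(s)$ for $s\ge t$. It is therefore the sum of an atom $y(m)$ at $q(m)$ and the restriction of $F$ to $(q(m),\infty)$. Consequently,

$$\Psi^m_r\triangleq\int_0^m\mathbf 1_{\{q(k)\le r\}}L_{q(k),r}\,dk\tag{4.1}$$

equals $\Psi^{q(m),y(m)}_r$ for $r\ge q(m)$, and vanishes for $r<q(m)$. Put

$$\tau_m\triangleq\tau_b^{q(m),y(m)},\qquad d(m)\triangleq\mathbb E_0\int_{q(m)}^{\tau_m}L_{q(m),r}\,dr.$$

Since $\Psi^m$ is nondecreasing in $m$, the time $\tau_m$ is pathwise nonincreasing in $m$.

LEMMA 4.2. *We have $W(t,x)=c\int_0^Md(k)\,dk$.*

PROOF. Let $w(m)\triangleq W(q(m),y(m))$, and define the loss of layer $k$ by

$$\varrho(\tau,k)\triangleq\mathbb P_0\{\tau<q(k)\}+c\,\mathbb E_0\int_{q(k)}^\infty\mathbf 1_{\{r<\tau\}}L_{q(k),r}\,dr.$$

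If $\tau\ge q(m)$, then $\int_0^m\varrho(\tau,k)\,dk=J(q(m),y(m),\tau)$. For $k\le m$, replacing $\tau$ with $\tau\vee q(m)$ does not increase $\varrho(\tau,k)$. By Lemma 4.1,

$$w(m)=\min_{\tau\ge t}\int_0^m\varrho(\tau,k)\,dk,$$

and $\tau_m$ attains the minimum. Using $\tau_{m'}$ as a competitor at $m$, and $\tau_m$ as a competitor at $m'$, we obtain

$$\int_m^{m'}\varrho(\tau_{m'},k)\,dk\le w(m')-w(m)\le\int_m^{m'}\varrho(\tau_m,k)\,dk,\qquad m<m'.$$

Take a partition of $[\varepsilon,M]$, and let $k^-\le k\le k^+$ be the endpoints of the cell containing $k$. Summing over the cells gives

$$\int_\varepsilon^M\varrho(\tau_{k^+},k)\,dk\le w(M)-w(\varepsilon)\le\int_\varepsilon^M\varrho(\tau_{k^-},k)\,dk.\tag{4.2}$$

Let the mesh tend to zero. By monotonicity, on each path $\tau_{k^\pm}\to\tau_k$ for all but countably many $k$. On the left of (4.2), drop the false alarm term and apply Fatou's lemma. This gives

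$$c\int_\varepsilon^Md(k)\,dk\le w(M)-w(\varepsilon)$$

for every $\varepsilon\in(0,M)$. In particular, $d$ is finite almost everywhere.

Now choose $\varepsilon$ with $d(\varepsilon)<\infty$. On the right of (4.2), we have $q(k)\le\tau_{k^-}\le\tau_\varepsilon$, so there is no false alarm term. The time $\tau_\varepsilon$ depends only on the increments after $q(\varepsilon)$. Hence, for $k\geq\varepsilon$,

$$\mathbb E_0\int_{q(k)}^{\tau_\varepsilon}L_{q(k),r}\,dr\le e^{|\alpha|q(\varepsilon)}[q(\varepsilon)+d(\varepsilon)].$$

Dominated convergence now gives $w(M)-w(\varepsilon)\le c\int_\varepsilon^Md(k)\,dk$. Finally, $0\le w(\varepsilon)\le G(q(\varepsilon))\le\varepsilon$, and we let $\varepsilon\downarrow0$. □

LEMMA 4.3. *For every $t$ and every finite $x$, we have $W(t,x)=cQ_b(t,x)$.*

PROOF. Both sides vanish if $M=0$. Otherwise, by Lemma 4.2 and Fubini's theorem, it suffices to prove the pathwise identity

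$$\int_0^M\mathbf 1_{\{q(k)\le r<\tau_k\}}L_{q(k),r}\,dk=\Psi^{t,x}_r\wedge Z^t_r,\qquad r\ge t.\tag{4.3}$$

Let $k^*\triangleq\sup\{k\in(0,M]:\tau_k>r\}$, with $\sup\emptyset=0$. The left side of (4.3) is $\Psi^{k^*}_r$, and (4.1) is continuous in $m\in[0,M]$.

Take $0<k<k^*$ and $s\in[t,r]$. If $s\ge q(k)$, then $\Psi^k_s<b(s)$, so $\Psi^k_r\le\Psi^{s,b(s)}_r$ by (2.4). If $s<q(k)$, then $k<G(s)$, so

$$\Psi^k_r\le\Psi^{G(s)}_r=\Psi^{s,0}_r\le\Psi^{s,b(s)}_r.$$

Also, $\Psi^k_r\le\Psi^M_r=\Psi^{t,x}_r$. Letting $k\uparrow k^*$ proves "$\le$" in (4.3); this inequality is trivial if $k^*=0$.

The reverse inequality is clear if $k^*=M$. Otherwise, take $k\in(k^*,M]$. Then $s\triangleq\tau_k\le r$ and $\Psi^k_s\ge b(s)$, so $\Psi^k_r\ge\Psi^{s,b(s)}_r\ge Z^t_r$. Let $k\downarrow k^*$. □

PROPOSITION 4.1. *Let $F$ be any probability distribution on $[0,\infty)$, let $c>0$ and $\alpha\in\mathbb R$, and suppose that $H<\infty$. Exactly one boundary $b$ solves (1.3). The alarm time*

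$$\zeta\wedge\inf\{t\ge0:\Psi_t\ge b(t)\}$$

*minimizes the Bayes risk (1.1), and*

$$U=c\,\mathbb E_0\int_0^\infty\min\Big\{\Psi_r,\ \inf_{0\le s\le r}\Psi^{s,b(s)}_r\Big\}\,dr.$$

PROOF. In view of Lemmas 2.1, 3.1, 4.1 and 4.3, only the equality $cKb=G$ remains to be checked. If $b(t)<\infty$, then $c(Kb)(t)=W(t,b(t))=G(t)$.

If $b(t)=\infty$, monotone convergence gives $c(Kb)(t)=\lim_{x\to\infty}W(t,x)$. As $x\uparrow\infty$, the times $\tau^{t,x}_b$ decrease to a limit $\sigma$, and

$$cx\,\mathbb E_0\int_t^\sigma L_{t,r}\,dr\le W(t,x)\le1\qquad\text{for every }x.$$

Thus $\sigma=t$ a.s. By right-continuity of $G$, we conclude that $G(t)\ge W(t,x)\ge\mathbb E_0G(\tau^{t,x}_b)\to G(t)$. □

**5. Quickest detection under the exponential prior.** Assume (1.2), and put

$$\Lambda_{s,t}\triangleq e^{\lambda(t-s)}L_{s,t},\qquad\Phi^\phi_t\triangleq\phi\Lambda_{0,t}+\lambda\int_0^t\Lambda_{u,t}\,du,\qquad Y_t(\phi)\triangleq\phi\Lambda_t+\lambda\int_0^t\Lambda_u\,du.$$

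Then $\Phi_t\triangleq\Psi_t/G(t)$ equals $\Phi^{\pi/(1-\pi)}_t$. For $\alpha=0$ and $t<\zeta$, this is the conditional odds ratio. From (2.5),

$$U=(1-\pi)\Big[1+cV\Big(\frac\pi{1-\pi}\Big)\Big],\qquad V(\phi)\triangleq\inf_\tau\mathbb E_0\int_0^\tau e^{-\lambda t}\Big(\Phi^\phi_t-\frac\lambda c\Big)dt,$$

which is the stopping problem (2.6) of [9]. Let

$$\underline\Lambda\triangleq\inf_{s\le\mathbf e}\Lambda_s,\qquad\kappa\triangleq\frac{\lambda}{\mathbb E_0\underline\Lambda}\in[\lambda,\infty).$$

The function $\gamma(\phi)=\mathbb E_0\inf_{s\le\mathbf e}Y_s(\phi)$ of (1.4) is concave, and

$$\gamma(0)=0,\qquad\frac\lambda\kappa(\phi'-\phi)\le\gamma(\phi')-\gamma(\phi)\le\phi'-\phi,\qquad\phi\le\phi'.\tag{5.1}$$

The lower bound holds because $Y_s(\phi')-Y_s(\phi)\ge(\phi'-\phi)\underline\Lambda$ for $s\le\mathbf e$. The upper bound follows from concavity and $\gamma(\phi)\le Y_0(\phi)=\phi$.

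PROPOSITION 5.1. *Equation (1.4) has a unique root $\phi^*$. The alarm time $\zeta\wedge\inf\{t\geq0:\Phi_t\ge\phi^*\}$ is optimal, and*

$$V(\phi)+\frac1c=\frac1\lambda\mathbb E_0\Big[Y_{\mathbf e}(\phi)\wedge\inf_{s\le\mathbf e}Y_s(\phi^*)\Big]=D(0)+\int_0^\phi D(x)\,dx,\tag{5.2}$$

*where $\tau^x\triangleq\inf\{t\geq0:\Phi^x_t\ge\phi^*\}$ and $D(x)\triangleq\mathbb E_0\int_0^{\tau^x}L_{0,t}\,dt$.*

PROOF. The root exists and is unique by (5.1). For the boundary $\beta=\phi G$,

$$\Psi^{s,\beta(s)}_r=G(r)\Big[\phi\Lambda_{s,r}+\lambda\int_s^r\Lambda_{u,r}\,du\Big].$$

Fix $r$. By time reversal of the increments, $(\Lambda_{r-s,r})_{0\le s\le r}$ has the law of the left-continuous version of $(\Lambda_s)_{0\le s\le r}$. Since a.s. there is no jump at $r$,

$$\Big(\Phi^x_r,\ \inf_{s\le r}\Big[\phi\Lambda_{s,r}+\lambda\int_s^r\Lambda_{u,r}\,du\Big]\Big)\overset{d}{=}\Big(Y_r(x),\ \inf_{s\le r}Y_s(\phi)\Big).$$

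By stationarity, $K(\phi G)=G\,\gamma(\phi)/\lambda$. Hence $b=\phi^*G$, and Proposition 4.1 gives the optimal rule.

To obtain (5.2), take $\pi=0$, so that $W(0,\phi)=1+cV(\phi)$. The first equality is then Lemma 4.3. The second is Lemma 4.2, since $d(k)=D(0)$ for $k\le1$ and $d(k)=D(k-1)$ for $k>1$. □

For $\alpha=0$, (2.3) shows that $D(x)$ is the mean run length from head start $x$ when the change occurs at time zero.

COROLLARY 5.1. *We have $\lambda/c\le\phi^*\le\kappa/c$. The product $c\phi^*$ is nonincreasing in $c$. It tends to $\kappa$ as $c\downarrow0$ and to $\lambda$ as $c\uparrow\infty$, so neither constant can be improved in any model. Moreover,*

$$\kappa=\lambda\exp\Big\{\int_0^\infty\frac{e^{-\lambda t}}t\,\mathbb E_0(1-\Lambda_t)^+\,dt\Big\}.\tag{5.3}$$

PROOF. The bounds follow from (5.1). The ratio

$$\frac{\gamma(\phi)}\phi=\mathbb E_0\inf_{s\le\mathbf e}\Big(\Lambda_s+\frac\lambda\phi\int_0^s\Lambda_u\,du\Big)$$

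is nonincreasing in $\phi$. By bounded convergence, it tends to one at zero and to $\lambda/\kappa$ at infinity. Since $c\phi^*=\lambda\phi^*/\gamma(\phi^*)$ and $\phi^*$ decreases with $c$, the claims about $c\phi^*$ follow.

The process $\Lambda$ equals $e^{\xi}$, where $\xi_t\triangleq\lambda t+\ell_t$, until an independent exponential time with rate $\eta\triangleq\nu_0\{f=0\}$. It is zero afterward. For any real Lévy process $\xi$ and an independent exponential time $\mathbf e'$ with rate $\lambda'$, the Wiener–Hopf factorization [15, Chapter 6] gives

$$\mathbb E_0\exp\Big\{\inf_{s\le\mathbf e'}\xi_s\Big\}=\exp\Big\{-\int_0^\infty t^{-1}e^{-\lambda't}\,\mathbb E_0(1-e^{\xi_t})^+dt\Big\}.$$

Take $\lambda'=\lambda+\eta$. Then $\mathbb E_0\underline\Lambda$ is this quantity multiplied by

$$\frac\lambda{\lambda+\eta}=\exp\Big\{-\int_0^\infty t^{-1}e^{-\lambda t}(1-e^{-\eta t})\,dt\Big\},$$

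which proves (5.3). □

REMARK 5.1. Let $\alpha=0$ and $\nu_1\ll\nu_0$, and put $I\triangleq\mu^2/2+\int(f\log f-f+1)\,d\nu_0$. Then $\kappa\le\lambda+I$, with equality if $f\le1$. Thus the threshold $(\lambda+I)/c$ of Baron and Tartakovsky [4], which is compared numerically with $\phi^*$ in [9, Section 6.4], is an upper bound on $\phi^*$ for every $c$. When $f\le1$, its ratio to $\phi^*$ tends to one as $c\downarrow0$.

PROOF. Let $\overline\Lambda\triangleq\sup_{s\le\mathbf e}\Lambda_s$ and $\psi(\theta)\triangleq\log\mathbb E_0\Lambda_1^\theta$. Then $\psi(1)=\lambda$ and $\psi'(1-)=\lambda+I$. For $0<\theta<1$, the Wiener–Hopf factorization of $\xi$ at rate $\lambda+\eta$ gives

$$\mathbb E_0[\overline\Lambda^{\,\theta}]\;\mathbb E_0[\underline\Lambda^\theta]=\mathbb E_0[\Lambda_{\mathbf e}^\theta]=\frac\lambda{\lambda-\psi(\theta)}.$$

Stop the martingale $e^{-\lambda t}\Lambda_t$ when $\Lambda$ first exceeds $y\ge1$. This gives $\mathbb P_0\{\overline\Lambda>y\}\le1/y$. If $f\le1$, there is no overshoot, and equality holds. Hence $\mathbb E_0[\overline\Lambda^{\,\theta}]\le1/(1-\theta)$, with equality if $f\le1$. Let $\theta\uparrow1$. □

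The inequality $\kappa\le\lambda+I$ can be strict. If $\mu=0$, $f\ge1$ and $0<\int(f-1)\,d\nu_0\le\lambda$, then $\Lambda$ is nondecreasing and $\kappa=\lambda$. This does not conflict with the first-order optimality of the risk proved in [4].

We now decide when smooth fit holds. Its failure in special cases was observed in [17] and [12]. The link with boundary regularity that we use parallels Alili and Kyprianou's result [1] for the American put. When $\int|f-1|\,d\nu_0<\infty$, define

$$a\triangleq\lambda+\alpha-\int(f-1)\,d\nu_0-\nu_1(E_*),\qquad h(x)\triangleq\int\big[x\wedge(1-f)^+\big]\,d\nu_0,$$

$$\mathcal B\triangleq\int_{\{f>1\}}\frac{f-1}{f-1+h(f-1)}\,d\nu_0,\qquad c_*\triangleq\frac\lambda{\gamma(-\lambda/a)}\quad\text{if }a<0.$$

PROPOSITION 5.2. *Smooth fit fails, that is, $V'(\phi^*-)>0=V'(\phi^*+)$, if and only if both of the following hold:*

(i) *$\mu=0$, $\int|f-1|\,d\nu_0<\infty$ and $a<0$;*

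(ii) *either $c<c_*$, or $c=c_*$ and $\mathcal B<\infty$.*

*In all other cases, $V$ is continuously differentiable on $(0,\infty)$.*

PROOF. Fix $\phi>0$, and let $\tau^\phi_+\triangleq\inf\{t\geq0:\Phi^\phi_t>\phi^*\}$. We first show that

$$V'(\phi+)=\mathbb E_0\int_0^{\tau^\phi}L_{0,t}\,dt,\qquad V'(\phi-)=\mathbb E_0\int_0^{\tau^\phi_+}L_{0,t}\,dt.\tag{5.4}$$

As $x\downarrow\phi$, the times $\tau^x$ increase to a limit no larger than $\tau^\phi$. By Fatou's lemma and continuity of $V$, this limit is optimal at $\phi$. It therefore equals $\tau^\phi$ by Lemma 4.1. So $D(\phi+)=D(\phi)$, and (5.2) gives the first formula.

For the second, take $\pi=0$ and write Lemma 4.3 as

$$V(\phi)+\frac1c=\mathbb E_0\int_0^\infty\big(e^{-\lambda t}\Phi^\phi_t\wedge Z^0_t\big)\,dt.$$

The integrand is concave in $\phi$, with left derivative $L_{0,t}\mathbf 1\{e^{-\lambda t}\Phi^\phi_t\le Z^0_t\}$. When $L_{0,t}>0$, (2.4) shows that the event in braces is $\{\Phi^\phi_s\le\phi^*\text{ for all }s\le t\}$. Monotone convergence of the difference quotients completes the proof of (5.4).

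Call $\phi^*$ *regular* if $\tau^{\phi^*}_+=0$ a.s. If it is not regular, (5.4) gives $V'(\phi^*-)>0$. If it is regular, the strong Markov property gives $\tau^\phi_+=\tau^\phi$ a.s. for every $\phi$. The concave function $V$ is then differentiable, and hence continuously differentiable.

To decide regularity, we use the theorem of Rogozin and Bertoin; see [7] and [15, Theorem 6.5]. A real Lévy process started at zero enters $(0,\infty)$ immediately if it has unbounded variation, or bounded variation and positive drift. It does not if it has bounded variation and negative drift. If it has bounded variation, zero drift and Lévy measure $\Pi$, it enters immediately if and only if

$$\int_{(0,1)}\frac{x\,\Pi(dx)}{x+\int_0^x\Pi((-\infty,-y))\,dy}=\infty.\tag{5.5}$$

The extra $x$ in the denominator covers processes without negative jumps, and otherwise does not affect the test.

If $\mu\ne0$ or $\int|f-1|\,d\nu_0=\infty$, then $\xi$ has unbounded variation. Since $\Phi^{\phi^*}_t\ge\phi^*e^{\xi_t}$ for small $t$, the point $\phi^*$ is regular.

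In the remaining case, $\Phi=\Phi^{\phi^*}$ satisfies

$$d\Phi_t=(\lambda+a\Phi_t)\,dt+\Phi_{t-}\int_E(f(z)-1)\,p(dt,dz).$$

With $\delta\triangleq\lambda+a\phi^*$, it follows that

$$e^{-at}(\Phi_t-\phi^*)=\int_0^te^{-as}\Big[\delta\,ds+\Phi_{s-}\int_E(f(z)-1)\,p(ds,dz)\Big].$$

Let $N^\pm_t\triangleq\delta^\pm t/\phi^*+\int_{(0,t]\times E}(f-1)^\pm\,dp$. For small $s$, both $e^{-as}$ and $e^{-as}\Phi_{s-}/\phi^*$ lie in $[1/2,2]$. Hence, for small $t$,

$$\tfrac12N^+_t-2N^-_t\le e^{-at}\,\frac{\Phi_t-\phi^*}{\phi^*}\le2N^+_t-\tfrac12N^-_t.$$

Both bounds are Lévy processes of bounded variation whose drifts have the sign of $\delta$. Because $h$ is concave and nondecreasing with $h(0)=0$, condition (5.5) for either bound is equivalent to $\mathcal B=\infty$. Thus $\phi^*$ is regular exactly when $\delta>0$, or $\delta=0$ and $\mathcal B=\infty$.

Finally, $\delta>0$ if $a\ge0$. If $a<0$, then $\delta$ has the sign of $c-c_*$, since $\gamma$ is strictly increasing. □

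**6. Quickest detection of a simultaneous change in several Lévy sources.** Let the sources be the coordinates, possibly dependent, of an $\mathbb R^d$-valued process. Suppose that its Lévy triplet changes at $\Theta$ from $(\vec b_0,\Sigma_0,\nu_0)$ to $(\vec b_1,\Sigma_1,\nu_1)$, with truncation function $z\mathbf 1_{\{|z|\le1\}}$. Let $p$ be its jump measure.

If $H=\infty$, Remark 2.1 applies. If $\Sigma_0\ne\Sigma_1$, the continuous part of the quadratic variation reveals $\Theta$. Assume therefore that $H<\infty$ and $\Sigma_0=\Sigma_1=\Sigma$. By the Cauchy–Schwarz inequality, the vector

$$\vec v\triangleq\vec b_1-\vec b_0-\int_{|z|\le1}z\,(\nu_1-\nu_0)(dz)$$

is well defined. Subtract from the observed process the term $\vec b_0t$, the large jumps, and the small jumps compensated with $\nu_0$. By the Lévy–Itô decomposition, what remains is an observable process $\vec C$, equal to $\vec v(t-\Theta)^+$ plus a Wiener process with covariance $\Sigma$ that is independent of $(p,\Theta)$. The pair $(\vec C,p)$ generates the observation filtration.

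If $\vec v$ is not in the range of $\Sigma$, some linear functional of $\vec C_t$ equals $(t-\Theta)^+$, so $U=0$. If $\vec v=0$, take $\mu=0$. Otherwise, write $\vec v=\Sigma\vec w$ and set

$$\mu\triangleq(\vec w^{\,\top}\Sigma\vec w)^{1/2},\qquad X\triangleq\vec w^{\,\top}\vec C/\mu.$$

Then $(X,p)$ follows the model of Section 2. The residual $\vec C-\vec vX/\mu$, or $\vec C$ itself if $\vec v=0$, is a driftless Wiener process independent of the other observations and of $\Theta$. Adding it to the filtration preserves (2.3) and the stationarity and independence of the increments, so all of our proofs are unchanged. Hence, for every pair of triplets, either $\Theta$ is observed exactly or Proposition 4.1 gives the solution.

Independent marked point processes are included by taking $E$ to be the disjoint union of their mark spaces. The superposition in [9, Section 5] should be read in this way too, because opposite changes in two sources can cancel if the labels are discarded.

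**7. Successive approximations and examples.** Assume (1.2) again. We apply Newton's method to (1.4):

$$\phi_0\triangleq\frac\lambda c,\qquad\phi_{n+1}\triangleq\phi_n+\frac{\lambda/c-\gamma(\phi_n)}{\gamma'(\phi_n+)},\qquad\varepsilon_n\triangleq1-\frac{c\,\gamma(\phi_n)}\lambda.$$

The one-step estimate (7.2) below is familiar from Radzik's analysis [19] of Newton's method in fractional optimization.

PROPOSITION 7.1. *The sequence $\phi_n$ increases to $\phi^*$. For $n\ge1$,*

$$0\le\varepsilon_n\le\Big(\frac{\log(\kappa/\lambda)}n\Big)^n,\qquad\phi^*-\phi_n\le\frac\kappa c\,\varepsilon_n.\tag{7.1}$$

*The alarm time $\sigma_n\triangleq\zeta\wedge\inf\{t\geq0:\Phi_t\ge\phi_n\}$ satisfies $(1-\varepsilon_n)R_{\sigma_n}\le U\le R_{\sigma_n}$ for every $\pi$, and $R_{\sigma_n}-U\le(1-\pi)\varepsilon_n$.*

PROOF. Put $g_n\triangleq\gamma'(\phi_n+)$, which lies in $[\lambda/\kappa,1]$ by (5.1). We have $0\le\varepsilon_0<1$. If $\varepsilon_n\ge0$, then $\phi_{n+1}\ge\phi_n$, and concavity gives

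$$g_{n+1}(\phi_{n+1}-\phi_n)\le\gamma(\phi_{n+1})-\gamma(\phi_n)\le g_n(\phi_{n+1}-\phi_n).$$

Therefore,

$$0\le\varepsilon_{n+1}\le\varepsilon_n\Big(1-\frac{g_{n+1}}{g_n}\Big)\le\varepsilon_n\log\frac{g_n}{g_{n+1}}.\tag{7.2}$$

The logarithms are nonnegative, and their sum is at most $\log(\kappa/\lambda)$. The arithmetic–geometric mean inequality gives the first bound in (7.1), and (5.1) gives the second.

By Proposition 5.1, $\sigma_n$ is exactly optimal for the delay cost $c_n\triangleq c/(1-\varepsilon_n)\geq c$. Let $U_n\le1-\pi$ be the minimum risk for that cost. Comparing the two risk functions gives $U\le R_{\sigma_n}\le U_n\le U/(1-\varepsilon_n)$, from which both claims follow. □

The bound on $\varepsilon_n$ does not depend on $c$ and does not require a finite jump rate. Like the bound in [9], it counts iterations and assumes that the expectations in each step are evaluated exactly.

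7.1. *Wiener and Poisson sources.* Take the example of [9, Section 6.4], where $\alpha=0$, $\lambda=\mu=1$, and a Poisson rate falls from 6 to 1. Remark 5.1 gives $\kappa=6.5-\log6\approx4.708$. After ten steps, (7.1) guarantees a relative excess risk below $10^{-8}$ for every $c$. The bound $(6/7)^n$ of [9] reaches that level at $n=120$.

7.2. *A Wiener source alone.* Let $\alpha=0$, $\nu_0=\nu_1$ and $\rho\triangleq2\lambda/\mu^2$. For $0<y<\phi$, we have $\inf_{s\le\mathbf e}Y_s(\phi)\le y$ exactly when

$$S_s\triangleq\Lambda_s^{-1}\Big(y-\lambda\int_0^s\Lambda_r\,dr\Big)$$

reaches $\phi$ by time $\mathbf e$. Put $u(y)\triangleq y^\rho e^{-\rho/y}\mathbf 1_{\{y>0\}}$. By Itô's rule, $e^{-\lambda s}u(S_s)$ is a local martingale, and it is bounded until $S$ reaches $\phi$. The event above therefore has probability $u(y)/u(\phi)$, and (1.4) becomes

$$\int_0^{\phi^*}\Big(y-\frac\lambda c\Big)u'(y)\,dy=0.$$

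For $\lambda=\mu=1$, this is the known equation displayed in [9, Section 6.4].

7.3. *Compound Poisson and gamma sources.* Let $\alpha=\mu=0$, $\nu_1\ll\nu_0$ and $f\ge1$, and suppose that $\Delta\triangleq\int(f-1)\,d\nu_0\in(\lambda,\infty)$. Then $a=\lambda-\Delta$, and $Y(-\lambda/a)$ is nondecreasing. Hence $c_*=\Delta-\lambda$ and $\mathcal B=\nu_0\{f>1\}$.

For a compound Poisson source, smooth fit therefore fails exactly when $c\le c_*$, in agreement with [12, Remark 4.2]. For a gamma source with $\nu_i(dz)=z^{-1}e^{-\theta_iz}dz$ and $\theta_1<\theta_0$, we have $\Delta=\log(\theta_0/\theta_1)$ and $\mathcal B=\infty$. Smooth fit then fails only when $c<c_*$, so both alternatives at the critical cost occur.

## APPENDIX

**A.1. Proof of (2.3).** The process $X$ and the restrictions of $p$ to $A$ and $A^c$ are independent under both measures, so their densities multiply. The Cameron–Martin formula gives the factor for $X$.

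Let $E'\subset E$ have finite $(\nu_0+\nu_1)$-measure. On the event that no mark falls in $E_*$, the density of the restriction of $p$ to $(s,t]\times E'$ is

$$e^{-(t-s)[\nu_1(E')-\nu_0(E')]}\prod f(z),$$

where the product runs over the observed marks. Taking $E'=A^c$ gives the second factor.

Next take $E'=A_n\uparrow A$. The resulting densities form a martingale whose second moments are at most $\exp\{(t-s)\int_A(f-1)^2d\nu_0\}$. Its $L^2$-limit is the density on $A$, which is the exponential of the terms involving $A$ in $\ell_t-\ell_s$.

This proves (2.3) for the raw filtration, and shows that $\mathbb E_0L_{s,t}=e^{(t-s)[\alpha-\nu_1(E_*)]}$. For $C\in\mathcal F_t$, apply the result at $t'>t$ and let $t'\downarrow t$, using Scheffé's lemma. □

**A.2. Proof of Lemma 2.2.** (i) The bounds on $W$ are immediate. Let $W_T$ be the infimum in (2.5) over $\tau\le T$. Since $J(t,x,\tau\wedge T)\le J(t,x,\tau)+G(T)$, we have $W\le W_T\le W+G(T)$. Thus bounded stopping times suffice. For these, $J$ is affine and nondecreasing in $x$, which gives concavity and monotonicity.

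For $t\le t'<T$ and $t\le\tau\le T$, (2.4) and independence give

$$\begin{aligned}|J(t,x,\tau)-J(t',x',\tau\vee t')|\le{}&G(t)-G(t')+c\,\mathbb E_0\int_t^{t'}\Psi^{t,x}_r\,dr\\&+cTe^{|\alpha|T}\,\mathbb E_0|\Psi^{t,x}_{t'}-x'|.\end{aligned}$$

The right side does not depend on $\tau$. It tends to zero as $(t',x')\to(t,x)$, because $L_{t,t'}\to1$ in $L^1$ by Scheffé's lemma. Hence $W_T(t',x')\to W_T(t,x)$. Since $W_T\to W$ uniformly, the same holds for $W$.

(ii) Fix a deterministic $r$ and an integrable $\mathcal F_r$-measurable variable $Y\ge0$. Let $\mathcal S_r$ be the set of bounded stopping times, at least $r$, of the filtration generated by the increments after $r$. Put $W^\circ(r,y)\triangleq\inf_{\tau\in\mathcal S_r}J(r,y,\tau)$.

Suppose that $\tau\ge r$ takes finitely many finite values. After a modification on a null set, $\tau$ becomes an element of $\mathcal S_r$ once the path up to $r$ is frozen. Independence and Fubini's theorem give

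$$\mathbb E_0\Big[G(\tau)+c\int_r^\tau\Psi^{r,Y}_u\,du\,\Big|\,\mathcal F_r\Big]\ge W^\circ(r,Y).\tag{A.1}$$

Truncating at $T$ and rounding up to a fine grid extends (A.1) to every $\tau\ge r$. Taking $Y$ constant shows that $W^\circ=W$.

By continuity in $y$, a rule in $\mathcal S_r$ that is within $\varepsilon/2$ of optimal at $y$ is within $\varepsilon$ of optimal near $y$. Countably many such neighborhoods cover $[0,\infty)$. Choosing among the corresponding rules according to the value of $Y$ attains (A.1) within $\varepsilon$. Applying this on each event $\{\sigma=r\}$, with $Y=\Psi^{t,x}_r$, proves (2.6) when $\sigma$ takes finitely many finite values.

Let $j(\sigma)$ denote the left side of (2.6). If $\sigma\le\sigma'$, replacing $\tau$ with $\tau\vee\sigma'$ shows that

$$j(\sigma)\le j(\sigma')\le j(\sigma)+c\,\mathbb E_0\int_\sigma^{\sigma'}\Psi^{t,x}_r\,dr.\tag{A.2}$$

For bounded $\sigma$, use dyadic approximations from above. The left side of (2.6) converges by (A.2), and the right side converges by part (i) and dominated convergence.

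For general $\sigma$, both sides are infinite if $\mathbb E_0\int_t^\sigma\Psi^{t,x}_r\,dr=\infty$. Otherwise, apply the result to $\sigma\wedge T$ and let $T\to\infty$, using (A.2) and $0\le W(r,\cdot)\le G(T)$ for $r\ge T$. □
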